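\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\def\sEnd{\mathcal{E}nd\,}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
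\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}

\title{Contraction algebra and Gopakumar--Vafa invariants\\ without wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{HT}, Hua and Toda recovered the genus zero Gopakumar--Vafa invariants of a flopping curve from its contraction algebra, by a product formula for the Donaldson--Thomas invariants of the noncommutative Hilbert schemes. We give a short proof of their formula. It deforms the contraction algebra to a product of matrix algebras, whose Hilbert schemes are built from Grassmannians.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Donovan and Wemyss \cite{DW} attach a finite dimensional algebra $A_{con}$ to a smooth rational flopping curve in a smooth 3-fold. The curve also has genus zero Gopakumar--Vafa (GV) invariants $n_1,n_2,\ldots$, defined by Katz \cite{Katz}. Let $\DT_d(A_{con})$ be the Behrend-weighted Euler characteristic of the scheme of $d$-dimensional quotient modules of $A_{con}$. Hua and Toda \cite[Theorem~4.4]{HT} proved that
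\begin{equation}\label{main}
1+\sum_{d>0}\DT_d(A_{con})\,t^d=\prod_{j\ge1}\bigl(1-(-1)^jt^j\bigr)^{jn_j}.
\end{equation}
In particular, $A_{con}$ determines every $n_j$.

Their proof identifies these schemes with moduli spaces of parabolic stable pairs and then quotes \cite[Proposition~3.16]{TodS}. That proposition rests on the Hall algebra machinery of Joyce and Song \cite{JS12}, on the wall crossing formula for parabolic stable pairs \cite{Todpara}, and on the multiple cover formula for generalized DT invariants. We know of no other proof of \eqref{main}. Davison's cohomological refinement \cite{Dav} uses \eqref{main} as an input. Karmazyn and Pan \cite{KP} and Bi \cite{Bi} have recently shown in another way that $A_{con}$ determines the $n_j$. They prove that it has only one semisimple deformation, by computing the zeroth Hochschild homology of the contraction algebra of the universal flop.

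For the algebra $\prod_j\Mat_j(\CC)^{n_j}$ in place of $A_{con}$, formula \eqref{main} is the binomial theorem. Our aim is to reduce directly to this case.

\subsection{Results and organization}
Section~\ref{sec:pre} states the four results that we quote beyond standard background. They are Van den Bergh's tilting bundle, his theorem that provides $A_{con}$ with a potential, the description of $n_j$ as a number of $(-1,-1)$-curves, and Behrend's theorem for a critical locus. The potential is not used in \cite{HT}. It comes from a structure theorem for Calabi--Yau algebras that has no enumerative content. No result of \cite{HT} is used in our proof.

In Section~\ref{sec:def} we deform $A_{con}$ flatly to $\prod_j\Mat_j(\CC)^{n_j}$ (Theorem~\ref{flat}). The family and its general fiber come from \cite[Theorem~4.2]{HT}. Flatness is deduced there from Toda's dimension formula \cite{Towidth}, and is proved for all deformations of the flop in \cite{KP,Bi}. We read it off from the periodicity of a matrix factorization.

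Section~\ref{sec:hilb} contains the new step: the numbers $\DT_d$ do not change in such a family (Theorem~\ref{inv}). One would expect to need a family of potentials or a relative obstruction theory, but flatness alone suffices. It lets us lift the identity $\sum_i[\partial_iW,x_i]=0$ satisfied by the potential $W$. The lifted identity says that the deformed equations of the Hilbert scheme nearly form a 1-form. We project them orthogonally to the cotangent bundle and count zeros. This proves \eqref{main} (Theorem~\ref{GV}), and also the uniqueness of the semisimple deformation. Section~\ref{sec:exam} gives two examples.

\section{Preliminary}\label{sec:pre}
\subsection{Contraction algebra}
Let $f:X\to Y$ be a flopping contraction of a smooth quasi-projective complex 3-fold, with reduced exceptional locus $C\cong\PP^1$. Put $p=f(C)$. The ring $R=\hat\cO_{Y,p}$ is an isolated hypersurface singularity \cite{Reid}. On $\hat X=X\times_Y\Spec R$, let $L$ be the line bundle of degree one on $C$. A minimal set of generators of $H^1(L^{-1})$ gives an extension
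\begin{equation}\label{ext}
0\to L^{-1}\to\cN\to\cO_{\hat X}^{\oplus h}\to0.
\end{equation}
Put $N=H^0(\cN)$ and $A=\End_R(R\oplus N)$. The \emph{contraction algebra} is the quotient of $A$ by the morphisms that factor through a free module. Equivalently,
\begin{equation}\label{Acon}
A_{con}=\coker\bigl(N\otimes_RN^\vee\to\End_R(N)\bigr).
\end{equation}
It is finite dimensional, because $N$ is locally free away from $p$.

\begin{theorem}[{\cite[Section~3.2]{VdB04}}]\label{tilt}
The bundle $\cO_{\hat X}\oplus\cN$ is tilting with endomorphism ring $A$. This ring has finite global dimension and is maximal Cohen--Macaulay over $R$. In particular $\cN$, $\cN^\vee$ and $\sEnd\cN$ have no $H^1$, and their sections form the maximal Cohen--Macaulay modules $N$, $N^\vee$ and $\End_R(N)$.
\end{theorem}

The cyclic derivative $\partial_i$ sends a word in $x_1,\ldots,x_m$ to the sum of the words $ba$ over all its factorizations $ax_ib$. For a noncommutative polynomial $W$ and square matrices $M=(M_1,\ldots,M_m)$, one checks on words that
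\begin{equation}\label{cyc}
d\tr W(M)=\sum_i\tr\bigl(\partial_iW(M)\,dM_i\bigr),\qquad \sum_i[\partial_iW,x_i]=0.
\end{equation}

\begin{theorem}[{\cite[Theorems A and B]{VdB15}; see \cite[Theorem~A]{HK} for flops}]\label{jac}
The algebra $A_{con}$ is a Jacobi algebra. That is, for some formal series $W$ it is the quotient of $\CC\langle\langle x_1,\ldots,x_m\rangle\rangle$ by the closed ideal generated by $\partial_1W,\ldots,\partial_mW$.
\end{theorem}

\subsection{Invariants associated to the curve and to the algebra}
The GV invariant $n_j$ is the virtual number of stable sheaves on $X$ supported on $C$, with class $j[C]$ and Euler characteristic one. We only use its classical description as a number of curves. Throughout, $\Delta$ is a small disc with coordinate $s$.

\begin{theorem}[{\cite[Section~2.1]{BKL}, \cite[Proposition~3.3]{Katz}}]\label{BKL}
Over an analytic neighborhood of $p$, the morphism $f$ is the central fiber of a proper morphism $g:\cX\to\cY$ of complex spaces flat over $\Delta$, whose exceptional locus is proper over $\Delta$, with the following property. For $s\ne0$, the map $g_s:X_s\to Y_s$ is a resolution that contracts only disjoint $(-1,-1)$-curves, each to a node, and exactly $n_j$ of these have class $j[C]$.
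\end{theorem}
The family is obtained by viewing $X$ as a one-parameter family of surfaces, and translating the classifying arc by $s$ times a general vector.

For an algebra $\Lambda$, let $\Hilb_d(\Lambda)$ be the scheme of $d$-dimensional quotients of the right module $\Lambda$. We write $V$ for the universal quotient, a vector bundle of rank $d$. If $\Lambda$ is finite dimensional then $\Hilb_d(\Lambda)$ is closed in a Grassmannian, and we put
\[
\DT_d(\Lambda)=\int_{\Hilb_d(\Lambda)}\nu\,d\chi .
\]
Here $\nu$ is the Behrend function, which equals $(-1)^{\dim}$ on a smooth scheme.

Let $U$ be a complex manifold, $E$ a complex vector bundle of rank $\dim U$, and $\sigma$ a $C^\infty$ section with compact zero set $Z$. The \emph{Euler number} $e(\sigma)$ is the signed number of zeros of a generic compactly supported perturbation of $\sigma$. It is invariant under homotopies whose zeros stay in a compact set. If $Z$ is a complex submanifold and the derivative $D\sigma:T_U|_Z\to E|_Z$ is complex linear with kernel $T_Z$, the usual excess intersection formula reads
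\begin{equation}\label{excess}
e(\sigma)=\int_Zc_{top}(\coker D\sigma).
\end{equation}

\begin{theorem}[{\cite[Theorem~4.18]{Beh}}]\label{Beh}
Let $\phi$ be a regular function on a smooth quasi-projective variety, and let $Z$ be a projective, open and closed subscheme of its critical scheme. If $U$ is an analytic neighborhood of $Z$ containing no other critical point, then $e(d\phi|_U)=\int_Z\nu\,d\chi$.
\end{theorem}
Behrend writes the left side as the degree of the virtual class of $Z$. This class is the localized top Chern class of $d\phi$, whose degree is the Euler number \cite[Sections 14.1 and 19.2]{Ful}.

\section{Contraction algebra under deformation}\label{sec:def}
Flatness will come from the following property of the central fiber. The depth argument in its proof is standard (cf.~\cite{IW}).

\begin{lemma}\label{inj}
We have $\Ext^1_R(N,N)=0$, and the map $N\otimes_RN^\vee\to\End_R(N)$ is injective.
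\end{lemma}
\begin{proof}
A matrix factorization \cite{Eis} gives a 2-periodic exact complex $P_\bullet$ of finite free $R$-modules, with exact dual, such that $N=\coker(P_1\to P_0)$. Let $B^1\subset Z^1$ be the coboundaries and cocycles of degree one in $\Hom(P_\bullet,N)$. The module $B^1=\Hom(P_0,N)/\End(N)$ is a quotient of two modules of depth three, so $H^1_\fm(B^1)=0$. As $Z^1$ is torsion free, it follows that $H^0_\fm(Z^1/B^1)=0$. But $Z^1/B^1=\Ext^1_R(N,N)$ has finite length, so it vanishes.

Since $N^\vee=\coker(P_{-2}^\vee\to P_{-1}^\vee)$, we have
\[
N\otimes N^\vee=\coker\bigl(\Hom(P_{-2},N)\to\Hom(P_{-1},N)\bigr).
\]
The map to $\End(N)\subset\Hom(P_0,N)$ is induced by the differential. Its kernel is therefore $H^{-1}\Hom(P_\bullet,N)$, which is $\Ext^1_R(N,N)=0$ by periodicity.
\end{proof}

\begin{theorem}\label{flat}
There is an $\cO_\Delta$-algebra $\cA$, free of finite rank, whose fiber is $A_{con}$ at $s=0$ and $\prod_j\Mat_j(\CC)^{n_j}$ at every $s\neq0$.
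\end{theorem}
\begin{proof}
Take $g$ from Theorem~\ref{BKL}. We freely shrink $\cY$ to a Stein neighborhood of $p$, and then shrink $\Delta$ so that no exceptional curve is lost. Analytic and formal cohomology are compared by the theorem on formal functions. The fibers of $g$ have dimension at most one, so $R^1g_*$ is right exact.

A small hypersurface transverse to $C$ at one point defines a line bundle $\cL$ on $\cX$ of degree one on $C$. By right exactness the classes defining \eqref{ext} lift, and give an extension
\[
0\to\cL^{-1}\to\cE\to\cO_\cX^{\oplus h}\to0 .
\]
Let $\cF$ be one of $\cE$, $\cE^\vee$, $\sEnd\cE$. By Theorem~\ref{tilt} the sheaf $R^1g_*\cF$ vanishes modulo $s$, so it vanishes near $p$ by Nakayama's lemma. Hence $g_*\cF$ commutes with restriction to each $Y_s$. The same then holds for the sheaf of algebras
\[
\cA=\coker\bigl(u:g_*\cE\otimes g_*\cE^\vee\to g_*\sEnd\cE\bigr).
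\]
It is supported on the image of the exceptional locus, which is finite over $\Delta$, so we regard it as a coherent sheaf on $\Delta$. Its central fiber is \eqref{Acon}.

By Lemma~\ref{inj}, the stalk of $u$ at $p$ is injective modulo $s$. So if $sb=u(a)$ then $a=sa'$ for some $a'$, and $b=u(a')$ because $g_*\sEnd\cE$ has no $s$-torsion. Thus $\cA$ has no $s$-torsion, and is free near $0$.

Finally let $C'\subset X_s$ be an exceptional curve of class $j[C]$, with $s\ne0$. The bundle $\cE|_{C'}$ is an extension of a trivial bundle by $\cO(-j)$, so it has degree $-j$ and no positive summand. It has no $H^1$, by right exactness. Hence
\[
\cE|_{C'}\cong\cO(-1)^{\oplus j}\oplus\cO^{\oplus(h+1-j)}.
\]
The formal neighborhood of $C'$ in $X_s$ is that of the zero section of $\cO(-1)^{\oplus2}$. The isomorphism extends to it, since the obstructions lie in the groups $H^1\bigl(\sEnd(\cE|_{C'})\otimes\mathrm{Sym}^k(\cO(1)^{\oplus2})\bigr)=0$ for $k\geq1$. The trivial summands contribute nothing to $\coker u$. The products of sections of $\cO(-1)$ with sections of $\cO(1)$ generate the maximal ideal of the node. So $C'$ contributes the factor $\Mat_j(\CC)$ to the fiber of $\cA$.
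\end{proof}

\begin{remark}
Hua and Toda also recover the singularity category $\mathrm D_{sg}(R)$ from an $A_\infty$-structure on $A_{con}$. We recall the short standard argument, which plays no role below. For a finite $R$-module $K$, take a finite projective resolution of the $A$-module $\Hom_R(R\oplus N,K)$ and multiply it by the idempotent of $R$. This resolves $K$ by summands of sums of $R\oplus N$, so $N$ generates $\mathrm D_{sg}(R)$. By \eqref{Acon} and Lemma~\ref{inj}, its $\ZZ/2$-graded endomorphism algebra is $A_{con}$, in even degree. By dg Morita theory, $\mathrm D_{sg}(R)$ is the perfect derived category of the induced minimal $A_\infty$-structure on $A_{con}$.
\end{remark}

\section{Hilbert schemes under deformation}\label{sec:hilb}
We start with the general fiber.

\begin{lemma}\label{ss}
Let $\Lambda=\prod_j\Mat_j(\CC)^{k_j}$ be a semisimple algebra. Then $Z=\Hilb_d(\Lambda)$ is smooth, we have $\Omega_Z-T_Z=V^\vee-V$ in $K$-theory, and
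\[
\sum_{d\geq0}\DT_d(\Lambda)\,t^d=\prod_j\bigl(1-(-1)^jt^j\bigr)^{jk_j}.
\]
\end{lemma}
\begin{proof}
A quotient module of a product of algebras is a product of quotients, so we may assume $\Lambda=\Mat_j(\CC)$. As a right module this is $\CC^j\otimes S$, with $S$ simple of dimension $j$. Its quotients, also in families, are $Q\otimes S$ for quotients $Q$ of $\CC^j$. So $Z$ is empty unless $d=jk$, and is then the Grassmannian of rank $k$ quotients of $\CC^j$. We have $V=Q^{\oplus j}$ and $T_Z=V-Q^\vee\otimes Q$, and $Q^\vee\otimes Q$ is self-dual. This gives the identity in $K$-theory. Since $k(j-k)\equiv k(j-1)$ modulo $2$, the series is
\[
\sum_k(-1)^{k(j-k)}\binom jk t^{jk}=\bigl(1-(-1)^jt^j\bigr)^j.\qedhere
\]
\end{proof}

Put $F_0=\CC\langle x_1,\ldots,x_m\rangle$ and $H=\Hilb_d(F_0)$. This is a smooth quasi-projective variety \cite{Rei}, the usual ambient space in noncommutative DT theory (cf.~\cite{Sze}). It is the quotient, by the free action of $GL_d$, of the space of $d\times d$ matrices $M_1,\ldots,M_m$ together with a cyclic row vector $v$. An element $a\in F_0$ defines a section $a(M)$ of $\sEnd V$. The infinitesimal action is $\xi\mapsto([M_i,\xi],v\xi)$. Dualizing it by the trace pairing gives an exact sequence
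\[
0\to\Omega_H\to G:=(\sEnd V)^{\oplus m}\oplus V^\vee\xrightarrow{\ \mu\ }\sEnd V\to0,\qquad \mu(\eta,w)=\sum_i[\eta_i,M_i]+wv .
\]
As $\sEnd V$ is self-dual, $H$ satisfies the same identity as in Lemma~\ref{ss}:
\begin{equation}\label{KH}
\Omega_H-T_H=V^\vee-V.
\end{equation}

\begin{theorem}\label{inv}
Let $\cA$ be an $\cO_\Delta$-algebra, free of finite rank, with fibers $\Lambda_s$. Assume that $\Lambda_0$ is a Jacobi algebra and that $\Lambda_s$ is semisimple for $s\ne0$. Then $\DT_d(\Lambda_0)=\DT_d(\Lambda_s)$ for all $d$ and all small $s$.
\end{theorem}
\begin{proof}
Only $1\le d\le\operatorname{rank}\cA$ matters, so we may fix $d$.

\smallskip
\emph{Step 1: lifting the relations.}
Let $W$ be a potential for $\Lambda_0$ in the variables $x_1,\ldots,x_m$. The kernel $I_0$ of $F_0\twoheadrightarrow\Lambda_0$ contains a power $\fn^k$ of $\fn=(x_1,\ldots,x_m)$. Discard the terms of $W$ of degree greater than $2k$. Then $W$ is a polynomial, and
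\[
I_0=(\partial_1W,\ldots,\partial_mW)+\fn^{2k}=(\partial_1W,\ldots,\partial_mW)+I_0^2 .
\]
Lift the $x_i$ to sections of $\cA$. Put $F=\cO(\Delta)\langle x_1,\ldots,x_m\rangle$ and $I=\ker(F\to\Gamma(\cA))$. Choose monomials forming a basis of $\Lambda_0$. After shrinking $\Delta$ they form a basis of $\cA$, so $F$ is the direct sum of $I$ and their $\cO(\Delta)$-span. Therefore $I\cap sF=sI$, and $I$ specializes at each $s$ to the kernel of $F_0\to\Lambda_s$. The ideal $I$ is finitely generated, by the relations expressing $1$, the $x_i$ and the products of basis elements in this basis.

Lift $\partial_iW\in I_0$ to $r_i\in I$. By \eqref{cyc}, the element $\sum_i[r_i,x_i]$ lies in $I\cap sF$. We conclude that
\begin{equation}\label{lift}
I=(r_1,\ldots,r_m)+I^2+sI,\qquad \sum_i[r_i,x_i]=sq\quad\text{for some }q\in I.
\end{equation}

\emph{Step 2: equations for the Hilbert schemes.}
Let $\cI\subset\cO_{H\times\Delta}$ be the ideal generated by the matrix entries of $a(M)$ for $a\in I$. It defines a subspace $\cZ$ with fibers $Z_s=\Hilb_d(\Lambda_s)$. This subspace is proper over $\Delta$, being closed in the Grassmannian bundle of quotients of $\cA$. Consider the holomorphic section
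\[
\rho=(r_1(M),\ldots,r_m(M),0)
\]
of $G$ over $H\times\Delta$. By \eqref{lift}, its entries generate $\cI$ modulo $\cI^2+s\cI$. By Nakayama's lemma they generate $\cI$ near the compact set $Z_0\times\{0\}$. So we can choose a relatively compact open neighborhood $U\subset H$ of $Z_0$, and shrink $\Delta$, so that $\cZ\subset U\times\Delta$ and the entries of $\rho$ generate $\cI$ near $\overline U\times\overline\Delta$.

\smallskip
\emph{Step 3: projecting to the cotangent bundle.}
Fix Hermitian metrics on $G$ and $\sEnd V$. Let $\pi:G\to\Omega_H$ be the orthogonal projection, and put $\sigma_s=\pi\rho_s$. There are constants $c_1,c_2$ such that on $\overline U\times\overline\Delta$
\[
|\rho_s-\sigma_s|\ \le\ c_1|\mu(\rho_s)|\ =\ c_1|s|\,|q(M)|\ \le\ c_2|s|\,|\rho_s| .
\]
The first inequality holds because $\Omega_H$ is the kernel of the bundle surjection $\mu$. The equality is \eqref{lift}. The last inequality holds because the entries of $q(M)$ lie in $\cI$, and so are locally holomorphic combinations of the entries of $\rho$. The constants are uniform by compactness. For small $s$ we obtain
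\begin{equation}\label{compare}
\tfrac12|\rho_s|\le|\sigma_s|\le|\rho_s|\qquad\text{on }U.
\end{equation}
Thus the zero set of $\sigma_s$ in $U$ is exactly $Z_s$. As $\cZ$ is proper over $\Delta$, the Euler number $e(\sigma_s|_U)$ is independent of $s$.

\smallskip
\emph{Step 4: counting zeros.}
By \eqref{cyc} we have $\sigma_0=\rho_0=d\tr W$, and by Step 2 its zero scheme in $U$ is $Z_0$. Theorem~\ref{Beh} gives $e(\sigma_0|_U)=\DT_d(\Lambda_0)$.

For $s\ne0$ the zero scheme $Z_s$ of $\rho_s$ is smooth, so $D\rho_s$ has kernel $T_{Z_s}$. Along $Z_s$ the derivative $D\sigma_s=\pi D\rho_s$ is complex linear, and it has the same kernel by \eqref{compare}. By \eqref{KH} and Lemma~\ref{ss}, the class of its cokernel in the topological $K$-theory of $Z_s$ is
\[
\Omega_H-T_H+T_{Z_s}=V^\vee-V+T_{Z_s}=\Omega_{Z_s}.
\]
So $e(\sigma_s|_U)=\int_{Z_s}c_{top}(\Omega_{Z_s})$ by \eqref{excess}. This is the sum of $(-1)^{\dim}\chi$ over the components of $Z_s$, which is $\DT_d(\Lambda_s)$.
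\end{proof}

We can now prove the formula of Hua and Toda.

\begin{theorem}\label{GV}
Let $f:X\to Y$ be a flopping contraction of a smooth quasi-projective 3-fold with exceptional curve $C\cong\PP^1$. Then
\[
1+\sum_{d>0}\DT_d(A_{con})\,t^d=\prod_{j\ge1}\bigl(1-(-1)^jt^j\bigr)^{jn_j}.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{jac}, we may apply Theorem~\ref{inv} to the family of Theorem~\ref{flat}. Lemma~\ref{ss} computes the series of the general fiber.
\end{proof}

The first statement below is due to Toda \cite{Towidth}, and the second to Hua and Toda \cite[Corollary~4.6]{HT}. The third answers a question of Wemyss. It was proved in types A and D by Jelisiejew and Smoktunowicz \cite{JS26}, and in general in \cite{KP,Bi}.

\begin{corollary}
We have $\dim_\CC A_{con}=\sum_jj^2n_j$. The algebra $A_{con}$ determines all the $n_j$, and hence the length $\max\{j:n_j\neq0\}$. The only semisimple algebra to which it deforms is $\prod_j\Mat_j(\CC)^{n_j}$.
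\end{corollary}
\begin{proof}
The first statement compares two fibers in Theorem~\ref{flat}. For the second, the coefficient of $t^j$ in \eqref{main} is $(-1)^{j+1}jn_j$ plus a function of $n_1,\ldots,n_{j-1}$. For the third, suppose that $A_{con}$ lies in the closure of the orbit of $\prod_j\Mat_j(\CC)^{k_j}$ in the variety of multiplication tables. Choose a holomorphic disc centered at $A_{con}$ whose other points lie in that orbit. By Theorem~\ref{inv} and Lemma~\ref{ss}, formula \eqref{main} holds with $k_j$ in place of $n_j$. So $k_j=n_j$.
\end{proof}

\section{Examples}\label{sec:exam}
\subsection{Length one}
For a curve of width $k$ we have $A_{con}=\CC[x]/(x^k)$, which deforms to $\CC[x]/(x^k-s)\cong\CC^k$. The series is $(1+t)^k$. This can be checked on the central fiber. The scheme $\Hilb_d(A_{con})$ parametrizes factorizations of $x^k$ into monic polynomials of degrees $d$ and $k-d$, so it is the spectrum of the cohomology ring of a Grassmannian. It is an isolated critical point, and its Behrend number is its length $\binom kd$.

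\subsection{Laufer's flop}
The algebra $\CC\langle a,b\rangle/(ab+ba,\,a^2-b^3)$ has $n_1=5$ and $n_2=1$ \cite[Section~6.2]{HT}. It deforms to $\CC^5\times\Mat_2(\CC)$, and the series is $(1+t)^5(1-t^2)^2$. The scheme $\Hilb_2$ of the general fiber consists of ten points and one $\PP^1$. The excess bundle on this line has degree $-2$, so $\DT_2(A_{con})=10-2=8$.

\end{document}
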